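\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Eff}{\overline{Eff}}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\CI}{CI}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cD}{\mathcal{D}}

\title{Zariski decomposition of pseudo-effective curve classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lehmann and Xiao proved that a big curve class on a projective variety has a unique Zariski decomposition. We extend this theorem to all pseudo-effective curve classes, replacing the big and nef divisor in their statement by a flag of divisors. The extension is an iterated limit of decompositions of big classes, and it is continuous when the cone of curves is polyhedral. A single limit is not enough: on a smooth threefold we find a class $\alpha$ such that the positive part of $\alpha+\epsilon\xi$ has no limit as $\epsilon\to 0$, whatever the big class $\xi$. This answers a question of Lehmann and Xiao in the negative.
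\end{abstract}

\maketitle

\section{Introduction}

The decomposition of \cite{Zar62} splits an effective divisor on a surface into a nef part and a negative definite part, and Fujita \cite{Fuj79} extended it to every pseudo-effective divisor. Lehmann and Xiao found a counterpart for curves on a projective variety $X$ of any dimension $n\geq 2$. By \cite[Theorem 1.2]{LX16}, a \emph{big} curve class can be written uniquely as
\begin{equation}\label{eq:LX}
\alpha=B^{n-1}+\gamma
\end{equation}
with $B$ a big and nef divisor class, $\gamma$ pseudo-effective and $B\cdot\gamma=0$.

This leaves out the boundary of the pseudo-effective cone $\Eff_1(X)$, and with it every class contracted by a non-constant morphism to a projective variety. Formula \eqref{eq:LX} cannot hold there, since $B^{n-1}$ is big. For divisors one reaches the boundary by adding a small ample class and passing to the limit \cite{Nak04}, and \cite[Question 5.9]{LX16} asks for the monotonicity which would allow the same for curves. In this paper we show that this limit need not exist, and that nevertheless every pseudo-effective curve class has a unique Zariski decomposition, characterized by intersection numbers.

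\subsection{Zariski decomposition}

Throughout, divisor classes are $\R$-Cartier numerical classes. Two products of divisor classes are regarded as equal if they have the same intersection numbers against all products of divisor classes of complementary degree.

\begin{defn}\label{def:flag}
A \emph{nef flag} is a non-empty sequence $\bB=(B_1,\ldots,B_k)$ of divisor classes such that each $B_j$ is non-negative on all pseudo-effective curve classes which are orthogonal to $B_1,\ldots,B_{j-1}$. Its \emph{exponents} $d_1,\ldots,d_k\geq 0$ are defined successively: $d_j$ is the largest integer such that $B_1^{d_1}\cdots B_j^{d_j}\neq 0$. The flag is \emph{big} if $d_1+\cdots+d_k=n$. In that case we set
\[
\bB^{n-1}=B_1^{d_1}\cdots B_{k-1}^{d_{k-1}}\cdot B_k^{d_k-1}\quad\text{if } d_k\geq 1,\qquad \bB^{n-1}=0\quad\text{if } d_k=0.
\]
\end{defn}

A big and nef flag of length one is a big and nef divisor class. Nef flags are relatives of the quasi-nef sequences which Zhang \cite{Zha09} used to study automorphism groups.

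\begin{defn}\label{def:zar}
A \emph{Zariski decomposition} of a pseudo-effective curve class $\alpha$ is an expression
\[
\alpha=\bB^{n-1}+\gamma
\]
in which $\bB$ is a big and nef flag, $\gamma$ is pseudo-effective, and $B_j\cdot\gamma=0$ for all $j$.
\end{defn}

Our main result is:

\begin{thrm}\label{thm:main}
Let $X$ be a projective variety of dimension $n\geq 2$. Every pseudo-effective curve class $\alpha$ on $X$ has a Zariski decomposition, and its positive part $P(\alpha)=\bB^{n-1}$ and negative part $N(\alpha)=\gamma$ are unique.

Moreover $\alpha$ determines the last exponent $r(\alpha)=d_k$, and it determines the products $\Theta=B_1^{d_1}\cdots B_{k-1}^{d_{k-1}}$ and $\Theta\cdot B_k$ up to positive factors.
\end{thrm}

For a big class, \eqref{eq:LX} is a Zariski decomposition in this sense, so we recover the decomposition of \cite{LX16}, with $r(\alpha)=n$. On a smooth surface we recover the decomposition of Zariski and Fujita on the whole pseudo-effective cone (Example \ref{ex:surface}).

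Other decompositions of boundary classes are known. Fulger and Lehmann \cite{FL17} decompose every pseudo-effective cycle class by taking limits of decompositions of big classes; on the boundary their decomposition is not unique, even for divisors. The decompositions of \cite{Nak04} and \cite{Xia17} subtract a rigid effective cycle, and in general they differ from \eqref{eq:LX} on big classes. Dang and Favre \cite{DF22} treat big curve classes on all birational models at once.

\subsection{Convexity on the faces of the cone of curves}

The decomposition \eqref{eq:LX} is constructed from the volume function of \cite{Xia17},
\[
\widehat{\vol}(\alpha)=\inf_{A\text{ big and nef}}\left(\frac{A\cdot\alpha}{(A^n)^{1/n}}\right)^{\frac{n}{n-1}},
\]
which is zero on the boundary. The main point in the proof of Theorem \ref{thm:main} is that every face $F$ of $\Eff_1(X)$, exposed or not, carries a volume function of its own. We attach to $F$ a product of divisor classes $\Theta_F$, unique up to a positive factor, which we call its \emph{fiber class} (Theorem \ref{thm:fiber}). The class $\Theta$ of Theorem \ref{thm:main} is the fiber class of the smallest face $F_\alpha$ containing $\alpha$, and $r(\alpha)$ is its dimension.

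\begin{exmple}
Let $\pi:X\to Z$ be a surjective morphism to a projective variety, let $A$ be ample on $Z$, and let $F$ be the face of classes contracted by $\pi$. Then $\Theta_F=(\pi^*A)^{\dim Z}$ is proportional to the class of a general fiber $X_z$. A class in the relative interior of $F$ has $r=\dim X_z$. If $r\geq 1$, its positive part is a multiple of $[X_z]\cdot B^{r-1}$ for a $\pi$-nef class $B$ with $[X_z]\cdot B^r>0$.
\end{exmple}

\begin{thrm}\label{thm:convex}
Let $F$ be a face of $\Eff_1(X)$ whose fiber class has dimension $r\geq1$. For $\alpha\in F$ set
\[
v_F(\alpha)=\inf_A\frac{A\cdot\alpha}{(\Theta_F\cdot A^r)^{1/r}},
\]
where $A$ runs over the divisor classes which are non-negative on $F$ and satisfy $\Theta_F\cdot A^r>0$. Let $\alpha,\alpha'$ lie in the relative interior of $F$. Then:
\begin{enumerate}
\item $v_F(\alpha)>0$, and $P(\alpha)$ is the smallest class $Q\in F$ with $Q\preceq\alpha$ and $v_F(Q)=v_F(\alpha)$.
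\item $v_F(\alpha+\alpha')\geq v_F(\alpha)+v_F(\alpha')$, with equality only if $P(\alpha)$ and $P(\alpha')$ are proportional.
\end{enumerate}
\end{thrm}

Here $\beta\preceq\alpha$ means that $\alpha-\beta$ is pseudo-effective.

\subsection{Positive and negative parts}

Let $\CI_1(X)$ be the closure of the set of classes $A^{n-1}$ with $A$ ample. On a surface the positive part is the largest nef class below $\alpha$. In higher dimensions this remains true up to a factor.

\begin{thrm}\label{thm:parts}
Let $\alpha$ be a pseudo-effective curve class on a projective variety $X$ of dimension $n\geq 2$.
\begin{enumerate}
\item $P(\alpha)\in\CI_1(X)$, and $P(sP(\alpha)+tN(\alpha))=sP(\alpha)$ for all $s,t\geq0$.
\item Every movable class $\beta\preceq\alpha$ satisfies $\beta\preceq r(\alpha)P(\alpha)$.
\item $N(\alpha)$ dominates no non-zero movable class. It is the pushforward of a pseudo-effective class on a proper closed subset of $X$.
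\item If $0\preceq\alpha'\preceq\alpha$, then $P(\alpha')\preceq nP(\alpha)$. For each $n\geq3$ the constant $n$ is the best possible.
\end{enumerate}
\end{thrm}

For big classes, the second assertion of (3) is \cite[Proposition 5.14]{LX16}.

\subsection{Limits of Zariski decompositions}

The next theorem shows that the decomposition of big classes determines ours, without reference to flags. We write $F^\circ$ for the relative interior of $F$.

\begin{thrm}\label{thm:limits}
Let $\alpha$ be a pseudo-effective curve class on a projective variety $X$ of dimension $n\geq 2$, and put $r=r(\alpha)$.
\begin{enumerate}
\item Suppose that some nef class $D$ satisfies $D\cdot\alpha=0$ and $D^{n-r}\neq0$; this holds if $F_\alpha$ is an exposed face. Then for every big class $\xi$
\[
\lim_{\epsilon\to0^+}P(\alpha+\epsilon\xi)=P(\alpha),
\]
and $\epsilon^{-\frac{n-r}{n-1}}\,\widehat{\vol}(\alpha+\epsilon\xi)$ has a finite positive limit.
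\item There is always a chain $\Eff_1(X)=F_0\supset\cdots\supset F_l=F_\alpha$ in which each cone is an exposed face of the preceding one. For any such chain and any $\xi_j\in F_j^\circ$,
\[
P(\alpha)=\lim_{\epsilon_{l-1}\to0^+}\cdots\lim_{\epsilon_0\to0^+}P(\alpha+\epsilon_0\xi_0+\cdots+\epsilon_{l-1}\xi_{l-1}).
\]
\item If $\Eff_1(X)$ is polyhedral, for example if $X$ is toric or a Mori dream space, then $P$ is continuous on all of $\Eff_1(X)$.
\end{enumerate}
\end{thrm}

Continuity on the closed cone can fail even for surfaces \cite[Remark 5.7]{LX16}, but there the limit in (1) always exists. In higher dimensions it may not exist, and when it exists it may be the wrong class.

\begin{thrm}\label{thm:counter}
\begin{enumerate}
\item There are a smooth projective threefold $X$ and a non-zero class $\alpha=P(\alpha)\in\CI_1(X)$ with the following property. Whenever $\alpha+\epsilon\xi$ is big for small $\epsilon>0$, both $\frac67\alpha$ and $\frac{13}{14}\alpha$ are accumulation points of $P(\alpha+\epsilon\xi)$ as $\epsilon\to0^+$. In particular \cite[Question 5.9]{LX16} has a negative answer.
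\item For every $n\geq4$ there is a smooth projective $n$-fold containing an elliptic curve whose class $\alpha$ satisfies $P(\alpha)=\alpha$, while for every big $\xi$
\[
\lim_{\epsilon\to0^+}P(\alpha+\epsilon\xi)=\frac{2(n-1)}{(n-2)(n+1)}\,\alpha .
\]
\end{enumerate}
\end{thrm}

In (2), a definition by a single limit would produce a negative part which is non-zero and movable.

\subsection{Outline of paper}

We work over $\mathbb C$. Theorems \ref{thm:main}, \ref{thm:convex} and \ref{thm:limits} use only the duality between $\Nef^1(X)$ and $\Eff_1(X)$ and the Hodge index inequality. They therefore hold, with the same proofs, over any algebraically closed field and for $(n-1,n-1)$-classes on compact K\"ahler manifolds (see Example \ref{ex:pairs}).

Section \ref{sec:prelim} collects the inequalities we need. Section \ref{sec:faces} constructs the fiber class and the volume function of a face. Section \ref{sec:formal} defines the positive part in an abstract setting and studies its limits. Section \ref{sec:curves} applies this to curves, and Section \ref{sec:bundles} proves Theorem \ref{thm:counter}.

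\section{Preliminaries}\label{sec:prelim}

For a projective variety $X$ we use the following notation:
\begin{itemize}
\item $N^1(X)$ and $N_1(X)$ are the real spaces of divisor classes and curve classes;
\item $\Nef^1(X)$ is the nef cone, and $\Eff_1(X)$ is its dual;
\item $\Mov_1(X)$ is the cone of curve classes which are non-negative on all effective Cartier divisors (cf.\ \cite{BDPP13}). It contains $\CI_1(X)$.
\end{itemize}

\subsection{Cones and faces}

Let $V$ be a finite-dimensional real vector space and let $F\subset V^*$ be a closed convex cone containing no line. We do not assume that $F$ spans $V^*$. We write $F^*\subset V$ for the dual cone, which has non-empty interior, $F^\perp\subset V$ for the annihilator, and $\beta\preceq\alpha$ when $\alpha-\beta\in F$.

A \emph{face} of $F$ is a convex subcone $G$ such that $0\preceq\beta\preceq\alpha$ and $\alpha\in G$ imply $\beta\in G$. It is \emph{exposed} if $G=F\cap D^\perp$ for some $D\in F^*$. The order defined by a face is the restriction of the order defined by $F$. We will use the following standard facts (see \cite{Roc70}).
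\begin{itemize}
\item Each $\alpha\in F$ lies in the relative interior of a unique face, namely $F_\alpha=\{\beta\in F:\beta\preceq c\alpha\text{ for some }c>0\}$.
\item If $G$ is a face, then $F^*+G^\perp$ is dense in $G^*$. If $G=F\cap D^\perp$, then $F^*+\R D$ is already dense in $G^*$.
\item A class $\alpha\in F$ lies in $F^\circ$ if and only if $D\cdot\alpha>0$ for all $D\in F^*\setminus F^\perp$. In this case $\{A\in F^*:A\cdot\alpha\leq1\}$ is compact modulo $F^\perp$.
\end{itemize}

\subsection{Lorentzian pairs}

A \emph{form} of degree $m\geq0$ is a symmetric $m$-linear form $\Theta$ on $V$. We write $\Theta A_1\cdots A_k$ for its contraction with $A_1,\ldots,A_k\in V$. This is a form of degree $m-k$, and it is zero by convention if $k>m$. Forms of degree $1$ are elements of $V^*$, and forms of degree $0$ are numbers. The following is a version of the notion of a Lorentzian polynomial on a cone \cite{BH20,BL23}.

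\begin{defn}
A form $\Theta$ of degree $m$ is \emph{Lorentzian for $F$} if:
\begin{itemize}
\item[(L1)] $\Theta A_1\cdots A_m\geq0$ for all $A_i\in F^*$;
\item[(L2)] if $m\geq2$ and $q=\Theta A_1\cdots A_{m-2}$ with $A_i\in F^*$, then $q(A,L)^2\geq q(A,A)\,q(L,L)$ for all $A\in F^*$ and $L\in V$.
\end{itemize}
If also $\Theta\neq0$, we call $(F,\Theta)$ a \emph{Lorentzian pair} of degree $m$.
\end{defn}

Both conditions are preserved by contraction with elements of $F^*$. Condition (L1) has two consequences which we use without comment. First, $\Theta A_1\cdots A_{m-1}\in F$ for $A_i\in F^*$, and hence $\Theta L=0$ for $L\in F^\perp$. Second, if $\Theta\neq0$ and $H_1,\ldots,H_m$ are interior points of $F^*$, then $\Theta H_1\cdots H_m>0$.

\begin{exmple}\label{ex:pairs}
Let $X$ be a projective variety of dimension $n$ over an algebraically closed field, let $V=N^1(X)$, and let $[X]$ be the intersection form. Then $(\Eff_1(X),[X])$ is a Lorentzian pair of degree $n$: by continuity, (L2) reduces to the Hodge index theorem on a resolution of a complete intersection surface. For a compact K\"ahler manifold one takes $V=H^{1,1}(X,\R)$ and the cone of pseudo-effective $(n-1,n-1)$-classes. Its dual is the nef cone by \cite{DP04}, and (L2) holds by \cite{DN06}.
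\end{exmple}

\subsection{Khovanskii--Teissier inequalities}

The next lemma is known. Part (1) is the Khovanskii--Teissier inequality, part (2) is the reverse inequality of Hu and Xiao \cite{HX23}, and part (3) goes back to Dinh and Sibony \cite{DS04}. We give the proofs because our forms may be degenerate.

\begin{lem}\label{lem:KT}
Let $(F,\Theta)$ be a Lorentzian pair of degree $m\geq1$, and let $A$, $B$, $A_i$, $A'_j$ lie in $F^*$.
\begin{enumerate}
\item $(\Theta B^{m-1}A)^m\geq(\Theta B^m)^{m-1}(\Theta A^m)$, and $A\mapsto(\Theta A^m)^{1/m}$ is concave on $F^*$.
\item If $k+l\leq m$, then
\begin{multline*}
(\Theta B^m)(\Theta A_1\cdots A_kA'_1\cdots A'_lB^{m-k-l})\\
\leq2^{kl}(\Theta A_1\cdots A_kB^{m-k})(\Theta A'_1\cdots A'_lB^{m-l}).
\end{multline*}
\item If $\Theta AB=0$ and $\Theta A\neq0$, then $\Theta B=c\,\Theta A$ for some $c\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
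In (1) and (2) we may assume that all the vectors are interior to $F^*$, so that all the numbers involved are positive.

(1) The sequence $\Theta B^{m-j}A^j$ is log concave by (L2), which gives the inequality. Applying it to both terms of $\Theta(A+B)^{m-1}A+\Theta(A+B)^{m-1}B$ gives the concavity.

(2) Let $q$ be a non-zero Lorentzian form of degree $2$, scaled so that $q(B,B)=1$. Write $A=aB+L$ and $A'=a'B+L'$ with $L,L'$ orthogonal to $B$. By (L2), $q$ is negative semidefinite on the orthogonal complement of $B$. By (L1), $-q(L,L)\leq a^2$ and $-q(L',L')\leq a'^2$. Hence $q(A,A')=aa'+q(L,L')\leq2aa'$.

Now put $u_{ij}=\Theta A_1\cdots A_iA'_1\cdots A'_jB^{m-i-j}$. The case just treated gives $u_{ij}u_{i+1,j+1}\leq2u_{i+1,j}u_{i,j+1}$. Multiply these inequalities over $0\leq i<k$ and $0\leq j<l$.

(3) We may assume $m\geq2$. For interior points $H_1,\ldots,H_{m-1}$ of $F^*$ put
\[
c=\frac{\Theta BH_1\cdots H_{m-1}}{\Theta AH_1\cdots H_{m-1}},\qquad q=\Theta H_1\cdots H_{m-2},\qquad L=B-cA.
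\]
Then $q(L,H_{m-1})=0$ and $q(L,L)=q(B,B)+c^2q(A,A)\geq0$. Since $q$ is negative semidefinite on the orthogonal complement of $H_{m-1}$, the vector $L$ is in the kernel of $q$. Thus $c$ does not depend on $H_{m-1}$. By symmetry it is constant.
\end{proof}

\section{Volume functions on faces}\label{sec:faces}

In this section $(F,\Theta)$ is a Lorentzian pair of degree $m$.

\subsection{Fiber classes}

Any face of $F$ can be reached by passing repeatedly to an exposed face; in optimization this is called facial reduction \cite{BW81}. We carry the form along.

\begin{defn}
Let $D\in F^*$ and let $d\geq0$ be the largest integer with $\Theta D^d\neq0$. The \emph{reduction} of $(F,\Theta)$ by $D$ is the pair $(F\cap D^\perp,\ \Theta D^d)$.
\end{defn}

The reduction is again a Lorentzian pair. Indeed, $\Theta D^d$ is Lorentzian for $F$ and its contraction with $D$ vanishes. So (L1) and (L2) hold on $F^*+\R D$, and by continuity on $(F\cap D^\perp)^*$. Reduction by an element of $F^\perp$ changes nothing. Reduction by any other element lowers $\dim F$.

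\begin{lem}\label{lem:diamond}
Let $D,D'\in F^*$. Reducing by $D$ and then by $D'$ gives the same pair as reducing by $D+D'$, up to a positive factor in the form.
\end{lem}

\begin{proof}
The cones agree. Let $\Psi=\Theta A_1\cdots A_k\neq0$, with $A_j\in\{D,D'\}$, be the form obtained by the two successive reductions, and put $S=D+D'$. Then $\Psi D=\Psi D'=0$, so $\Psi S=0$.

We show by induction on $j$ that $\Psi_j=\Theta S^jA_{j+1}\cdots A_k$ is a positive multiple of $\Psi=\Psi_0$. Put $\Phi=\Theta S^{j-1}A_{j+1}\cdots A_k$. Then $\Phi A_j=\Psi_{j-1}\neq0$ and $\Phi A_jS=0$. Lemma \ref{lem:KT}(3), applied to $(F,\Phi)$, gives $\Psi_j=\Phi S=c\,\Psi_{j-1}$. Since $S-A_j\in F^*$ we have $c\geq1$.

Thus $\Theta S^k$ is a positive multiple of $\Psi$, and $\Theta S^{k+1}=0$.
\end{proof}

\begin{thrm}\label{thm:fiber}
For every face $G$ of $F$, some finite sequence of reductions leads from $(F,\Theta)$ to a pair $(G,\Theta_G)$. Up to a positive factor, $\Theta_G$ does not depend on the sequence.
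\end{thrm}

\begin{proof}
We use induction on $\dim F$. If $G=F$, only trivial reductions can occur. Suppose $G\neq F$. A point of $G^\circ$ is not in $F^\circ$, so some $D\in F^*\setminus F^\perp$ vanishes at that point, and hence on $G$. Reducing by $D$ and applying the induction hypothesis proves existence.

Uniqueness follows the pattern of Newman's diamond lemma. Take two sequences and discard their trivial steps. They begin with elements $D,D'\in F^*\setminus F^\perp$ vanishing on $G$. Fix a sequence $\sigma$ leading from the cone $F\cap D^\perp\cap D'^\perp$ to $G$. By the induction hypothesis for the reduction by $D$, the first sequence gives the same form as $(D,D',\sigma)$, up to a positive factor. Likewise the second gives the same form as $(D',D,\sigma)$. These two agree by Lemma \ref{lem:diamond}.
\end{proof}

We call $\Theta_G$ the \emph{fiber class} of $G$. The construction is transitive: a face of $G$ has the same fiber class with respect to $(G,\Theta_G)$ as with respect to $(F,\Theta)$.

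\subsection{Legendre transforms}

It is convenient to use an exponential version of the polar transform, which also makes sense in degrees $0$ and $1$. For $\alpha\in F$ set
\[
\Lambda_\Theta(\alpha)=\sup_{A\in F^*}(\Theta A^m)\,e^{-A\cdot\alpha}\in(0,\infty].
\]
This function is decreasing for $\preceq$. We say that $x\in F^*$ \emph{computes} $\Lambda_\Theta(\alpha)$ if the supremum is attained at $x$. If $m\geq1$, maximizing along each ray shows that
\begin{equation}\label{eq:polar}
\Lambda_\Theta(\alpha)=\Big(\frac me\Big)^m\Big(\inf_{A\in F^*,\ \Theta A^m>0}\frac{A\cdot\alpha}{(\Theta A^m)^{1/m}}\Big)^{-m}.
\end{equation}
In particular $\Lambda_{[X]}=(n/e)^n\,\widehat{\vol}^{\,1-n}$. For $x\in F^*$ with $\Theta x^m>0$, we denote the differential of $\log\Theta x^m$ by
\[
\nabla_\Theta(x)=m\,\frac{\Theta x^{m-1}}{\Theta x^m}\in F .
\]
It is zero if $m=0$, and always $x\cdot\nabla_\Theta(x)=m$.

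Parts (1)--(3) of the next proposition adapt \cite[Theorem 4.3]{LX16}. Part (4) is a form of Teissier proportionality; compare \cite{HX25}, where a similar induction is used.

\begin{prop}\label{prop:legendre}
Let $\alpha\in F$ and $x\in F^*$.
\begin{enumerate}
\item $x$ computes $\Lambda_\Theta(\alpha)$ if and only if $\Theta x^m>0$, $\nabla_\Theta(x)\preceq\alpha$ and $x\cdot\alpha=m$.
\item If $\alpha\in F^\circ$, then some element computes $\Lambda_\Theta(\alpha)$.
\item If $x$ computes $\Lambda_\Theta(\alpha)$, then $\nabla_\Theta(x)$ is the smallest $Q\in F$ with $Q\preceq\alpha$ and $\Lambda_\Theta(Q)=\Lambda_\Theta(\alpha)$. In particular it depends only on $\alpha$.
\item If $x$ and $x'$ both compute $\Lambda_\Theta(\alpha)$, then $\Theta x=\Theta x'$.
\end{enumerate}
\end{prop}

\begin{proof}
Everything is clear if $m=0$, so let $m\geq1$.

(1) The conditions are necessary, as one sees by differentiating along $x+tA$ for $A\in F^*$, $t\geq0$, and along the ray of $x$. Conversely, if they hold, then Lemma \ref{lem:KT}(1) and the inequality $s\leq e^{s-1}$ give, for $A\in F^*$,
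\[
\frac{\Theta A^m}{\Theta x^m}\leq\Big(\frac{A\cdot\nabla_\Theta(x)}m\Big)^m\leq e^{A\cdot\nabla_\Theta(x)-m}\leq e^{A\cdot\alpha-x\cdot\alpha}.
\]

(2) The function $(\Theta A^m)e^{-A\cdot\alpha}$ descends to the closed cone $F^*/F^\perp$, where it tends to $0$ at infinity.

(3) By (1), $x$ computes $\Lambda_\Theta(\nabla_\Theta(x))$, which is therefore equal to $e^{-m}\Theta x^m=\Lambda_\Theta(\alpha)$. If $Q$ is as in the statement, then $(\Theta x^m)e^{-x\cdot Q}\geq\Lambda_\Theta(\alpha)=\Lambda_\Theta(Q)$. So $x$ computes $\Lambda_\Theta(Q)$, and $\nabla_\Theta(x)\preceq Q$ by (1).

(4) We have $\Theta x^m=e^m\Lambda_\Theta(\alpha)=\Theta x'^m$, which settles the case $m=1$. Let $m\geq2$. By concavity, every $x_t=(1-t)x+tx'$ with $t\in[0,1]$ computes $\Lambda_\Theta(\alpha)$. By (3), $\Theta x_t^{m-1}$ is then independent of $t$, so
\[
\Theta x^{m-1}=\Theta x^{m-2}x'=\Theta x'^{m-1}\neq0.
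\]
Let $H$ be interior to $F^*$ and put $\alpha'=\nabla_{\Theta H}(x)$. By (1), $x$ computes $\Lambda_{\Theta H}(\alpha')$. The displayed equalities show that $x'$ does too. By induction on $m$ we get $\Theta Hx=\Theta Hx'$, and such $H$ span $V$.
\end{proof}

\section{Formal Zariski decompositions}\label{sec:formal}

We keep a Lorentzian pair $(F,\Theta)$ of degree $m$.

\begin{defn}\label{def:P}
Let $\alpha\in F$ and $G=F_\alpha$. We let $r(\alpha)$ be the degree of $\Theta_G$, and we set
\[
P(\alpha)=\nabla_{\Theta_G}(x),
\]
where $x\in G^*$ computes $\Lambda_{\Theta_G}(\alpha)$ for the pair $(G,\Theta_G)$.
\end{defn}

This is well defined by Theorem \ref{thm:fiber} and Proposition \ref{prop:legendre}, and $0\preceq P(\alpha)\preceq\alpha$. By transitivity, $P(\alpha)$ is unchanged if we replace $(F,\Theta)$ by $(F',\Theta_{F'})$ for a face $F'$ containing $\alpha$.

In the rest of this section we compare $P(\alpha)$ with the positive parts of nearby points. We may assume that $m\geq1$, since otherwise $P=0$. After replacing $V$ by $V/F^\perp$ we may also assume that $F$ spans $V^*$. Fix $\alpha\in F$ and put
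\[
G=F_\alpha,\qquad r=r(\alpha),\qquad d=m-r,\qquad \cD=\{D\in F^*:D\cdot\alpha=0\}\subset G^\perp .
\]
The reduction by any $D\in\cD$ can be continued to $G$. Therefore Theorem \ref{thm:fiber} gives
\begin{equation}\label{eq:cD}
\Theta D^{d+1}=0,\qquad\Theta D^d=c(D)\,\Theta_G\quad\text{with }c(D)\geq0\qquad(D\in\cD).
\end{equation}
We will use the condition
\begin{equation}\tag{$*$}\label{eq:star}
c(D_0)>0\quad\text{for some }D_0\in\cD .
\end{equation}
It holds if $G=F\cap D_0^\perp$ is exposed, since one reduction then leads to $G$.

\subsection{Radial limits}

The following estimate needs no control on the speed of convergence of $\epsilon_ix_i$. This is why it applies to cones which are not polyhedral.

\begin{lem}\label{lem:upper}
Assume \eqref{eq:star}. Let $\epsilon_i\to0^+$ and $x_i\in F^*$. Suppose that $\epsilon_ix_i\to D$ in $V$ and that $x_i\to y$ in $V/G^\perp$. Then $D\in\cD$, $y\in G^*$, and
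\[
\limsup_{i\to\infty}\ \epsilon_i^d\,\Theta x_i^m\leq\binom md c(D)\,\Theta_Gy^r .
\]
\end{lem}

\begin{proof}
The first two assertions are clear. Let $H$ be interior to $F^*$ and let $\delta>0$. Replacing $x_i$ by $x_i+\delta(\epsilon_i^{-1}D_0+H)$ does not decrease the left side, and it replaces $(D,y)$ by $(D+\delta D_0,\,y+\delta H)$. Since $F^*+G^\perp$ is dense in $G^*$, the vector $y+\delta H$ is congruent modulo $G^\perp$ to an interior point of $F^*$. As we can let $\delta\to0$ at the end, we may assume that $y\in F^*$ and that the number
\[
M=\binom mdc(D)\,\Theta_Gy^r=\binom md\Theta D^dy^r
\]
is positive.

Put $z_i=\epsilon_ix_i$ and $w_i=D+\epsilon_iy$. Since $\Theta D^{d+1}=0$ and $z_i$ is bounded, we have $\Theta w_i^m=\epsilon_i^r(M+O(\epsilon_i))$ and
\[
\Theta w_i^{m-1}z_i=\epsilon_i^r\left[\binom{m-1}{d}\Theta D^dy^{r-1}x_i+\binom{m-1}{d-1}\Theta D^{d-1}y^rz_i+O(\epsilon_i)\right].
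\]
Here the first term is absent if $r=0$, and the second if $d=0$. The linear form $\Theta D^dy^{r-1}$ belongs to $G$, so its value at $x_i$ tends to its value at $y$. Also $z_i\to D$. Hence the bracket tends to $M$. Lemma \ref{lem:KT}(1) now gives
\[
\epsilon_i^m\,\Theta x_i^m=\Theta z_i^m\leq\frac{(\Theta w_i^{m-1}z_i)^m}{(\Theta w_i^m)^{m-1}}=\epsilon_i^r(M+o(1)).\qedhere
\]
\end{proof}

\begin{thrm}\label{thm:radial}
Assume \eqref{eq:star}, and let $\xi\in F^\circ$. As $\epsilon\to0^+$, we have $P(\alpha+\epsilon\xi)\to P(\alpha)$, and $\epsilon^d\Lambda_\Theta(\alpha+\epsilon\xi)$ has a finite positive limit.
\end{thrm}

\begin{proof}
Let $\epsilon_i\to0^+$. Let $x_i$ compute $\Lambda_\Theta(\alpha+\epsilon_i\xi)$, and put $P_i=P(\alpha+\epsilon_i\xi)=\nabla_\Theta(x_i)$. By Proposition \ref{prop:legendre},
\[
x_i\cdot\alpha+\epsilon_ix_i\cdot\xi=m,\qquad\Lambda_\Theta(P_i)=\Lambda_\Theta(\alpha+\epsilon_i\xi)=e^{-m}\,\Theta x_i^m .
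\]
The first equation shows that $\epsilon_ix_i$ is bounded in $V$ and that $x_i$ is bounded in $V/G^\perp$. The $P_i$ are bounded because $0\preceq P_i\preceq\alpha+\epsilon_i\xi$. After passing to a subsequence, we may assume that these three sequences converge to $D$, $y$ and $Q$ respectively. Then $D\in\cD$, $y\in G^*$, $y\cdot\alpha+D\cdot\xi=m$ and $0\preceq Q\preceq\alpha$. In particular $Q\in G$.

The number
\[
K=\sup_{D'\in\cD}\binom mdc(D')\,e^{-D'\cdot\xi}
\]
is finite since $\xi\in F^\circ$, and positive by \eqref{eq:star}. Let $D'\in\cD$ and $A\in F^*$. We have $D'\cdot P_i\leq\epsilon_iD'\cdot\xi$. Testing the supremum defining $\Lambda_\Theta(P_i)$ at $\epsilon_i^{-1}D'+A$ therefore gives
\[
\epsilon_i^d\,\Lambda_\Theta(P_i)\geq\binom mdc(D')\,e^{-D'\cdot\xi}\,(\Theta_GA^r)\,e^{-A\cdot P_i}.
\]
Let $i\to\infty$, and take the supremum over $D'$ and $A$, recalling that $F^*+G^\perp$ is dense in $G^*$. Together with Lemma \ref{lem:upper} we obtain
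\begin{align*}
K\Lambda_{\Theta_G}(\alpha)\leq K\Lambda_{\Theta_G}(Q)&\leq\liminf\epsilon_i^de^{-m}\,\Theta x_i^m\leq\limsup\epsilon_i^de^{-m}\,\Theta x_i^m\\
&\leq\binom mdc(D)\,e^{-D\cdot\xi}\,(\Theta_Gy^r)\,e^{-y\cdot\alpha}\leq K\Lambda_{\Theta_G}(\alpha).
\end{align*}
So equality holds throughout. In particular $\Lambda_{\Theta_G}(Q)=\Lambda_{\Theta_G}(\alpha)$, whence $P(\alpha)\preceq Q$ by Proposition \ref{prop:legendre}(3). Moreover $y$ computes $\Lambda_{\Theta_G}(\alpha)$, and
\[
\lim\epsilon_i^d\,\Theta x_i^m=\binom mdc(D)\,\Theta_Gy^r>0 .
\]

For the opposite inequality, let $A\in F^*$ and $t>0$. By (L1) we have $1+tA\cdot P_i\leq\Theta(x_i+tA)^m/\Theta x_i^m$. Lemma \ref{lem:upper}, applied to $x_i+tA$, gives
\[
1+tA\cdot Q\leq\frac{\Theta_G(y+tA)^r}{\Theta_Gy^r}.
\]
Letting $t\to0$, we find $A\cdot Q\leq A\cdot\nabla_{\Theta_G}(y)=A\cdot P(\alpha)$. Thus $Q=P(\alpha)$.

The limits $P(\alpha)$ and $K\Lambda_{\Theta_G}(\alpha)$ do not depend on the subsequence, so the theorem follows.
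\end{proof}

\begin{cor}\label{cor:iterated}
Let $\alpha\in F$ be arbitrary. Let $F=F_0\supset\cdots\supset F_l=F_\alpha$ be a chain in which each cone is an exposed face of the preceding one, and let $\xi_j\in F_j^\circ$. Then
\[
P(\alpha)=\lim_{\epsilon_{l-1}\to0^+}\cdots\lim_{\epsilon_0\to0^+}P(\alpha+\epsilon_0\xi_0+\cdots+\epsilon_{l-1}\xi_{l-1}).
\]
In particular, the graph of $P$ lies in the closure of the graph of $P|_{F^\circ}$.
\end{cor}

\begin{proof}
Such chains exist by Theorem \ref{thm:fiber}. The point $\alpha+\sum_{i>j}\epsilon_i\xi_i$ lies in $F_{j+1}^\circ$. Apply Theorem \ref{thm:radial} to this point, the pair $(F_j,\Theta_{F_j})$ and the direction $\xi_j$, for $j=0,\ldots,l-1$ in turn.
\end{proof}

\subsection{Continuity}

We say that $F$ is \emph{conical at $\alpha$} if there are a closed convex cone $T$ and a ball $U$ about the origin such that $(F-\alpha)\cap U=T\cap U$. This holds at interior points, and at every point of a polyhedral cone.

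\begin{thrm}\label{thm:conical}
If $F$ is conical at $\alpha$, then $P:F\to F$ is continuous at $\alpha$.
\end{thrm}

\begin{proof}
We have $T=F+\R\alpha$, so $T^*=\cD$. If $D_0\in\cD^\circ$, then $T\cap D_0^\perp=T\cap(-T)$, and so $F\cap D_0^\perp=G$. Thus $c(D_0)>0$.

By Corollary \ref{cor:iterated} it suffices to consider a sequence $\alpha_i\to\alpha$ in $F^\circ$. Let $x_i$ compute $\Lambda_\Theta(\alpha_i)$. We may assume that $P_i=P(\alpha_i)$ converges to some $Q$. Then $0\preceq Q\preceq\alpha$, and we must show that $Q=P(\alpha)$.

For large $i$ we have $2(\alpha_i-\alpha)\in T\cap U$, that is, $\alpha\preceq2\alpha_i$. Hence $x_i\cdot\tau\geq-x_i\cdot\alpha\geq-2m$ for all $\tau\in T\cap U$. This says that $x_i$ stays at a bounded distance from $T^*=\cD$. After passing to a subsequence we can write $x_i=D_i+y_i$ with $D_i\in\cD$ and $y_i\to y\in G^*$. Since $x_i\cdot(\alpha_i-P_i)=0$, we have $y_i\cdot(\alpha_i-P_i)\leq0$. As $\alpha-Q\in G$, it follows that
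\begin{equation}\label{eq:orth}
y\cdot\alpha=y\cdot Q .
\end{equation}

Consider the polynomials $h_i(L)=\Theta(x_i+L)^m/\Theta x_i^m$ on $V$. Repeated use of Lemma \ref{lem:KT}(2) gives a constant $C$, depending only on $m$, such that
\[
0\leq\frac{\Theta x_i^{m-k}A_1\cdots A_k}{\Theta x_i^m}\leq C\prod_{j=1}^k(A_j\cdot P_i)\qquad(A_j\in F^*,\ 1\leq k\leq m).
\]
So along a subsequence the $h_i$ converge to a polynomial $h$, with $h(0)=1$ and $dh(0)=Q$. Since $D_0\cdot P_i\to0$, the same inequality shows that $h$ is invariant under translation by $\R D_0$. By \eqref{eq:cD},
\[
h(L-y)=\lim h_i(L-y_i)=\sum_{j=0}^d\binom mj\Psi_jL^{m-j},\qquad\Psi_j=\lim\frac{\Theta D_i^j}{\Theta x_i^m}.
\]
Each homogeneous part is invariant under $\R D_0$, so $\Psi_jD_0=0$.

Let $H$ be interior to $F^*$ and put $B=H+tD_0$ with $t>0$. Apply Lemma \ref{lem:KT}(2) to $j$ copies of $D_i$ and $m-j$ copies of $H$, divide by $\Theta x_i^m$, and pass to the limit. This gives
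\[
(\Theta B^m)(\Psi_jH^{m-j})\leq2^{j(m-j)}(\Psi_jB^{m-j})(\Theta H^{m-j}B^j).
\]
Here $\Psi_jB^{m-j}=\Psi_jH^{m-j}$. As $t\to\infty$, the number $\Theta B^m$ grows like $t^d$, while $\Theta H^{m-j}B^j=O(t^j)$. So for $j<d$ we get $\Psi_jH^{m-j}=0$, and hence $\Psi_j=0$. By \eqref{eq:cD}, $\Psi_d$ is a non-negative multiple of $\Theta_G$.

It follows that $\Theta_Gy^r>0$ and $h(L)=\Theta_G(y+L)^r/\Theta_Gy^r$, so that $Q=\nabla_{\Theta_G}(y)$. By \eqref{eq:orth} and Proposition \ref{prop:legendre}(1), $y$ computes $\Lambda_{\Theta_G}(\alpha)$. Therefore $Q=P(\alpha)$.
\end{proof}

\section{Positivity for curves}\label{sec:curves}

Let $X$ be a projective variety of dimension $n\geq2$. We apply the previous sections to the pair $(\Eff_1(X),[X])$. A nef flag is precisely a sequence of divisor classes by which this pair can be reduced successively, and its exponents are the powers which occur in the reductions.

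\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that Definition \ref{def:P} gives a Zariski decomposition, and that there is no other.

By Theorem \ref{thm:fiber} there is a sequence $B_1,\ldots,B_{k-1}$ leading to the pair $(F_\alpha,\Theta)$, where $\Theta$ is the fiber class of $F_\alpha$. Let $r$ be its degree. If $r=0$, take $B_k=0$ and $\gamma=\alpha$. If $r\geq1$, let $B_k$ compute $\Lambda_\Theta(\alpha)$. Then $\Theta B_k^r>0$, so $\bB=(B_1,\ldots,B_k)$ is a big and nef flag with $d_k=r$, and $P(\alpha)=c\,\bB^{n-1}$ for some $c>0$. Multiplying every $B_j$ by $c^{1/(n-1)}$, we arrange that $c=1$. The class $\gamma=\alpha-P(\alpha)$ lies in $F_\alpha$, so it is orthogonal to $B_1,\ldots,B_{k-1}$. It is orthogonal to $B_k$ by Proposition \ref{prop:legendre}(1).

Now let $\alpha=\bB^{n-1}+\gamma$ be any Zariski decomposition. Let $(G,\Theta)$ be the pair obtained by reducing by $B_1,\ldots,B_{k-1}$. Since $\bB$ is big, this pair has degree $r=d_k$, and $\Theta B_k^r>0$. Both $\bB^{n-1}$ and $\gamma$ belong to $G$, and so does $\alpha$.

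Suppose that $\alpha\notin G^\circ$. Choose $D\in G^*\setminus G^\perp$ with $D\cdot\alpha=0$. Then $D\cdot\gamma=0$ and $D\cdot\bB^{n-1}=0$. We claim that $\Theta D=0$. This is automatic if $r=0$. If $r\geq1$ and $H$ is interior to $G^*$, it follows from Lemma \ref{lem:KT}(2):
\[
(\Theta B_k^r)(\Theta DH^{r-1})\leq2^{r-1}(\Theta DB_k^{r-1})(\Theta H^{r-1}B_k)=0 .
\]
We can therefore insert $D$ in the flag just before $B_k$, with exponent $0$. This lowers $\dim G$ and does not change $\Theta$, $B_k$, $r$ or the decomposition.

After finitely many insertions we have $G=F_\alpha$. By Theorem \ref{thm:fiber}, $\Theta$ is the fiber class of $F_\alpha$ and $r=r(\alpha)$. If $r=0$, then $\bB^{n-1}=0=P(\alpha)$ and $\Theta B_k=0$. If $r\geq1$, put $x=rB_k/(\Theta B_k^r)$. Then $\nabla_\Theta(x)=\Theta B_k^{r-1}\preceq\alpha$, and $x\cdot\alpha=r$ because $B_k\cdot\gamma=0$. By Proposition \ref{prop:legendre}(1), $x$ computes $\Lambda_\Theta(\alpha)$, so $\bB^{n-1}=P(\alpha)$. The assertion about $\Theta\cdot B_k$ is Proposition \ref{prop:legendre}(4).
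\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
By \eqref{eq:polar} we have $\Lambda_{\Theta_F}=(r/e)^rv_F^{-r}$ on $F$. For $\alpha\in F^\circ$, a class attains the infimum $v_F(\alpha)$ exactly when a positive multiple of it computes $\Lambda_{\Theta_F}(\alpha)$. So (1) follows from Proposition \ref{prop:legendre}(2) and (3).

The inequality in (2) holds because $v_F$ is an infimum of linear functions. In case of equality, a class $A$ attaining the infimum for $\alpha+\alpha'$ attains it for both $\alpha$ and $\alpha'$. Both positive parts are then proportional to $\Theta_FA^{r-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limits}]
The hypothesis of (1) is \eqref{eq:star}, so (1) follows from Theorem \ref{thm:radial} and \eqref{eq:polar}. Part (2) is Corollary \ref{cor:iterated}, and (3) follows from Theorem \ref{thm:conical}.
\end{proof}

\subsection{Movable classes and negative parts}

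The reverse Khovanskii--Teissier inequality for movable classes, which underlies the Morse inequality of \cite{LX16}, passes to every face.

\begin{lem}\label{lem:movable}
Let $F$ be a face of $\Eff_1(X)$ with fiber class $\Theta$ of degree $m$. If $\beta\in F$ is movable and $A,B\in F^*$, then
\[
(\Theta B^m)(A\cdot\beta)\leq m\,(\Theta B^{m-1}A)(B\cdot\beta),
\]
where the right side is zero if $m=0$.
\end{lem}

\begin{proof}
Suppose first that $F=\Eff_1(X)$. We may assume that $A$ and $B$ are ample and rational. By Siu's criterion \cite[Theorem 2.2.15]{Laz04}, $tB-A$ is big for every rational $t>n(B^{n-1}\cdot A)/B^n$. Intersecting with $\beta$ gives the inequality.

It remains to see that the inequality passes from $(F,\Theta)$ to a reduction $(F',\Theta')=(F\cap D^\perp,\Theta D^d)$. Let $\beta\in F'$ be movable and let $A,B\in F^*$. Replace $B$ by $B+tD$, divide by $t^d$, and let $t\to\infty$. Since $m\binom{m-1}d=(m-d)\binom md$, we get the inequality for $\Theta'$. Both sides are unchanged by adding multiples of $D$ to $A$ or $B$. So the inequality extends to the closure of $F^*+\R D$, which is $F'^*$.
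\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:parts}]
(1) The positive part of a big class lies in the closed set $\CI_1(X)$, so $P(\alpha)\in\CI_1(X)$ by Corollary \ref{cor:iterated}. Let $\bB$ be a flag for $\alpha$. If $s>0$, then $s^{1/(n-1)}\bB$ gives the asserted decomposition of $sP(\alpha)+tN(\alpha)$. If $s=0$, use the flag $(B_1,\ldots,B_k,0)$.

(2) The class $\beta$ lies in $F_\alpha$. Apply Lemma \ref{lem:movable} to this face, taking for $B$ the class $x$ of Definition \ref{def:P}. For nef $A$ we get
\[
A\cdot\beta\leq(A\cdot P(\alpha))(x\cdot\beta)\leq(A\cdot P(\alpha))(x\cdot\alpha)=r(\alpha)\,A\cdot P(\alpha).
\]

(3) By (1) we have $P(N(\alpha))=0$, so the first assertion follows from (2). Write $N(\alpha)$ as a finite sum of classes spanning extremal rays of $\Eff_1(X)$, and let $\beta$ be one of them. Since $\beta$ is not movable, there is an effective Cartier divisor $Z$ with $Z\cdot\beta<0$. Since $\beta$ is extremal, it is a limit of classes $c_i[C_i]$ with $C_i$ an irreducible curve and $c_i>0$. For large $i$ the curve $C_i$ lies in the support of $Z$. The classes $c_i[C_i]$ have bounded degree, so they have an accumulation point in $\Eff_1(\operatorname{Supp}Z)$, and it pushes forward to $\beta$. The union of these finitely many supports is the required subset.

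(4) The class $P(\alpha')$ is movable by (1), and $P(\alpha')\preceq\alpha$. So the inequality follows from (2). Its optimality is shown in Example \ref{ex:toric}.
\end{proof}

\begin{exmple}\label{ex:toric}
Let $n\geq3$ and let $\Delta$ be a rational simplicial polytope close to the cube $[0,1]^n$. Let $X$ be a smooth projective toric variety whose fan refines the normal fans of $\Delta$ and of the cube. Let $B$ be the big and nef class of $\Delta$, and let $H_1,\ldots,H_n$ be the nef classes of the unit coordinate segments. The flag $(H_2,\ldots,H_n,H_1)$ has all exponents equal to $1$, so $\beta=H_2\cdots H_n$ satisfies $P(\beta)=\beta$.

All two-dimensional faces of $\Delta$ are triangles, so $\Delta$ is Minkowski indecomposable \cite{She63}. Thus $B$ spans an extremal ray of the polyhedral cone $\Nef^1(X)$. Choose $\gamma\in\Eff_1(X)$ vanishing on this ray and positive on the other extremal rays, and put
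\[
\alpha=\frac{B\cdot\beta}{B^n}B^{n-1}+t\gamma\qquad(t>0).
\]
This is the Zariski decomposition of $\alpha$. We have $B\cdot(\alpha-\beta)=0$, and therefore $\beta\preceq\alpha$ for $t\gg0$. Now $H_1\cdot P(\beta)=1$. On the other hand, as $\Delta$ tends to the cube, the continuity of mixed volumes gives
\[
H_1\cdot P(\alpha)=\frac{(B\cdot\beta)(H_1\cdot B^{n-1})}{B^n}\longrightarrow\frac{(n-1)!}{n!}=\frac1n .
\]
\end{exmple}

\begin{exmple}\label{ex:surface}
Let $X$ be a smooth surface. Then $P(\alpha)$ is nef. It is either zero or one of the $B_j$, so $P(\alpha)\cdot N(\alpha)=0$. The class $N(\alpha)$ dominates no non-zero nef class, so its classical positive part vanishes. It is therefore represented by an effective divisor which is zero or has negative definite support. These properties characterize the decomposition of Zariski and Fujita.
\end{exmple}

\section{Projective bundles}\label{sec:bundles}

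In this section we prove Theorem \ref{thm:counter}. As in Cutkosky's construction \cite{Cut86}, the examples are split projective bundles over surfaces. We use a symmetry to move $\alpha+\epsilon\xi$ back into a compact subset of the big cone. For the volume of divisors this idea appears in the work of Lesieutre \cite{Les22} and of Filip, Lesieutre and Tosatti \cite{FLT}.

\subsection{Rescaling by a symmetry}

Suppose that $N_1(X)=\R\alpha\oplus\R\alpha'\oplus W$, where $\alpha$ and $\alpha'$ are non-zero pseudo-effective classes and $\alpha+\alpha'$ is big. Let $\Pi$ be the projection to $\R\alpha$. Let $T_\mu$ act on the three summands by $\mu$, $\mu^{-1}$ and $1$.

\begin{lem}\label{lem:scaling}
Assume that, for all $\mu$ in an unbounded set $\Sigma\subset(1,\infty)$, the transpose of $T_\mu$ preserves $\Nef^1(X)$ and the intersection form. Then $\alpha\in\CI_1(X)$ and $P(\alpha)=\alpha$. If $\alpha+\epsilon\xi$ is big for small $\epsilon>0$, then the $\alpha'$-coordinate $a$ of $\xi$ is positive, and for every $s>0$
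\[
\lim_{\mu\in\Sigma,\ \mu\to\infty}P\Big(\alpha+\frac{s}{a\mu^2}\,\xi\Big)=\Pi\,P(\alpha+s\alpha').
\]
\end{lem}

\begin{proof}
For $\mu\in\Sigma$, the map $T_\mu$ preserves $\Eff_1(X)$ and $\CI_1(X)$ and commutes with $P$. As $\mu\to\infty$, the maps $\mu^{-1}T_\mu$ and $\mu^{-1}T_\mu^{-1}$ tend to the projections to $\R\alpha$ and $\R\alpha'$. So the $\alpha$- and $\alpha'$-coordinates are non-negative on $\Eff_1(X)$, and positive on big classes. This gives $a>0$. It also shows that, for $H$ ample, $\Pi H^{n-1}\in\CI_1(X)$ is a positive multiple of $\alpha$.

Since $T_\mu P(\alpha)=P(\mu\alpha)=\mu P(\alpha)$, the class $P(\alpha)$ is a multiple of $\alpha$. Then $N(\alpha)$ is a non-negative multiple of the movable class $\alpha$, and it vanishes by Theorem \ref{thm:parts}(3).

Finally, let $\epsilon=s/(a\mu^2)$. The classes $\eta_\mu=\mu T_\mu^{-1}(\alpha+\epsilon\xi)$ tend to the big class $\alpha+s\alpha'$. Since $P$ is continuous on the big cone, $P(\alpha+\epsilon\xi)=\mu^{-1}T_\mu P(\eta_\mu)$ tends to $\Pi P(\alpha+s\alpha')$.
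\end{proof}

In both examples, $E$ is an elliptic curve without complex multiplication and $S=E\times E$. The curves $C_1=E\times0$, $C_2=0\times E$ and the diagonal $C_3$ form a basis of $N^1(S)$, with $C_i^2=0$ and $C_i\cdot C_j=1$ for $i\neq j$. The nef cone of $S$ is the half of $\{M^2\geq0\}$ containing the $C_i$.

Projective bundles parametrize quotients, $\zeta$ is the class of $\mathcal O(1)$, and we omit pullbacks from the notation. On $\mathbb P(\bigoplus\mathcal O(L_i))$, a class $M+t\zeta$ is nef if and only if $t\geq0$ and all the $M+tL_i$ are nef. We regard curve classes as linear functions on divisor classes. Recall also that $B^{n-1}$ is big when $B$ is big and nef \cite[Theorem 5.2]{LX16}.

\subsection{Oscillation on a threefold}

\begin{proof}[Proof of Theorem \ref{thm:counter}(1)]
Let $Y$ be the blow-up of $S$ at the origin, with exceptional curve $\Gamma$, and let
\[
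X=\mathbb P_Y(\mathcal O\oplus\mathcal O(-\Gamma)).
\]
Write a divisor class on $X$ as $D=M-b\Gamma+(c-b)\zeta$ with $M\in N^1(S)$ and $b,c\in\R$. It is nef if and only if $c\geq b$ and both $M-b\Gamma$ and $M-c\Gamma$ are nef on $Y$. The relation $\zeta^2=-\Gamma\zeta$ gives
\begin{equation}\label{eq:cubic}
D^3=3(c-b)M^2-c^3+b^3 .
\end{equation}
The coordinates $b$ and $c$ are curve classes on $X$. For $M'\in N^1(S)$, let $[M']$ be the curve class $D\mapsto M\cdot M'$. It is pseudo-effective if $M'$ is nef. The classes $b$ and $[C_i]-c$ are effective: they are represented by $\Gamma$ in one section, and by the strict transform of $C_i$ in the other.

We first compute $P$ near one ray. Put $M_0=C_1+C_2+C_3$, so that $M_0^2=6$ and $M_0\cdot C_i=2$. The class $M_0-2\Gamma$ is the sum of $\Gamma$ and the strict transforms of the $C_i$. Its intersection numbers with these four curves are $2,0,0,0$, so it is nef. Hence the class $B$ with coordinates $(M,b,c)=(M_0,0,2)$ is nef. From \eqref{eq:cubic} and its derivative we get
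\[
B^3=28,\qquad B^2=4[M_0]+2c-6b .
\]
For $|\tau|\leq\frac17$ the class
\[
\gamma_\tau=6b+\tfrac23\Big((1+7\tau)([C_1]-c)+(1-7\tau)([C_2]-c)+([C_3]-c)\Big)
\]
is effective and orthogonal to $B$. So we have a Zariski decomposition
\begin{equation}\label{eq:chamber}
\tfrac{14}3\,[M_0+\tau(C_1-C_2)]=B^2+\gamma_\tau\qquad(|\tau|\leq\tfrac17).
\end{equation}

Next we construct the symmetry. The automorphism $g(x,y)=(4x-y,x)$ of $S$ lifts to $X$ and fixes the classes $\Gamma$ and $\zeta$. For coprime $p,q$, the curve $\{(px,qx)\}\subset S$ has class $(p^2-pq)C_1+(q^2-pq)C_2+pqC_3$. Hence
\[
g_*C_1=12C_1-3C_2+4C_3,\qquad g_*C_2=C_1,\qquad g_*C_3=6C_1-2C_2+3C_3 .
\]
The eigenvalues of this matrix are $\lambda,\lambda^{-1},1$ with $\lambda=7+4\sqrt3$. The first two have the eigenvectors
\[
M_\pm=\tfrac12\big(M_0\pm\sqrt3\,(C_1-C_2)\big),
\]
which are nef, since $M_\pm^2=0$ and $M_\pm\cdot M_0=3$.

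Put $\alpha=[M_+]$ and $\alpha'=[M_-]$, and let $W$ be the subspace of $N_1(X)$ fixed by $g_*$. It contains $b$ and $c$. The class $\alpha+\alpha'=[M_0]$ is big by \eqref{eq:chamber}, and $g_*^k=T_{\lambda^k}$. So Lemma \ref{lem:scaling} applies with $\Sigma=\{\lambda^k:k\geq1\}$.

We have $\Pi B^2=4\alpha$ and
\[
\alpha+s\alpha'=\frac{1+s}2\,[M_0+\tau(C_1-C_2)],\qquad\tau=\sqrt3\,\frac{1-s}{1+s}.
\]
If $1\leq s\leq\frac76$, then $|\tau|\leq\frac{\sqrt3}{13}<\frac17$, and \eqref{eq:chamber} gives
\[
\Pi P(\alpha+s\alpha')=\frac{3(1+s)}{28}\,\Pi B^2=\frac{3(1+s)}7\,\alpha .
\]
The values $s=1$ and $s=\frac76$ give the accumulation points $\frac67\alpha$ and $\frac{13}{14}\alpha$.

Finally, \cite[Question 5.9]{LX16} asks for a class $\xi\in\CI_1(X)$ such that for every $\epsilon>0$ there is a $\delta>0$ with
\[
P(\alpha+\delta\beta)\preceq P(\alpha+\epsilon\xi)
\]
for all $\beta$ of bounded norm. The classes involved are understood to be big, so that their positive parts are defined there. If such a $\xi$ existed for our $\alpha$, then taking for $\beta$ small positive multiples of $\xi$ would give $\frac{13}{14}\alpha\preceq P(\alpha+\epsilon\xi)$ for every $\epsilon>0$. It would follow that $\frac{13}{14}\alpha\preceq\frac67\alpha$, which is false.
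\end{proof}

\subsection{A limit which is too small}

\begin{proof}[Proof of Theorem \ref{thm:counter}(2)]
Put $L=C_1+C_2-C_3$, so that $L\cdot C_1=L\cdot C_2=0$ and $L^2=-2$. For $n\geq4$ let
\[
X=\mathbb P_S\big(\mathcal O(L)\oplus\mathcal O^{\oplus(n-3)}\oplus\mathcal O(-L)\big).
\]
A class $D=M+t\zeta$ is nef if and only if $t\geq0$ and $M\pm tL$ are nef. The relation $\zeta^{n-1}=L^2\zeta^{n-3}$ gives
\[
D^n=\binom n2t^{n-2}M^2-2t^n .
\]
As before, $t$ and $[M']:D\mapsto M\cdot M'$ are curve classes. Put $\alpha=[C_1]$ and $\alpha'=[C_2]$, and let $W$ be spanned by $[L]$ and $t$. The class $\alpha$ is represented by the copy of $C_1$ in the section defined by a trivial summand. For every $\mu>0$, the isometry $(C_1,C_2,L)\mapsto(\mu C_1,\mu^{-1}C_2,L)$ preserves the nef cone of $S$. Hence the transpose of every $T_\mu$ preserves the nef cone and the intersection form of $X$.

Put $M_1=C_1+C_2$. The classes $M_1\pm L$ are nef. So $B=M_1+\zeta$ is nef, and
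\[
B^n=(n-2)(n+1)>0,\qquad B^{n-1}=(n-1)[M_1]+n(n-3)\,t .
\]
The class $\gamma=[M_1]-2t$ is orthogonal to $B$. It is pseudo-effective, because
\[
2D\cdot\gamma=(M+tL)\cdot(M_1+L)+(M-tL)\cdot(M_1-L)\geq0
\]
for nef $D$. We obtain the Zariski decomposition
\[
\frac{(n-2)(n+1)}2\,(\alpha+\alpha')=B^{n-1}+\frac{n(n-3)}2\,\gamma .
\]
Thus $\alpha+\alpha'$ is big and $\Pi P(\alpha+\alpha')=\frac{2(n-1)}{(n-2)(n+1)}\alpha$. Now apply Lemma \ref{lem:scaling} with $\Sigma=(1,\infty)$ and $s=1$.
\end{proof}

\end{document}
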